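\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notations}[definition]{Notations}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\tS}{\widetilde S}
\newcommand{\la}{\longrightarrow}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
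\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\title[$N$-fiber-full modules over local rings]{$N$-fiber-full modules over local rings and in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a Noetherian local ring, $A$ a $B$-algebra and $M$ an $A$-module flat over $B$. For every $A$-module $N$ and every integer $h$ we characterize when $M$ is $N$-fiber-full up to $h$, extending Yu's theorem from $k[t]$ to an arbitrary local base. We then compute the Ext modules in a situation where fiber-fullness fails. For every flat graded deformation of an $F$-pure algebra, they are given by a complex of abelian groups that depends only on the special fiber. This carries a theorem of Koll\'ar and Kov\'acs to mixed characteristic, and it proves the theorem of Conca and Varbaro on square-free Gr\"obner degenerations over $\Z$, torsion included.
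\end{abstract}

\maketitle

\section{Introduction}

In what follows $(B,\bb,k)$ is a Noetherian local ring of depth $\delta$, $E$ is the injective hull of $k$, $A$ is a $B$-algebra, and $M$, $N$ are $A$-modules, with $M$ flat over $B$. A subscript $m$ on $B$, $A$, $M$ or $N$ denotes reduction modulo $\bb^m$.

Conca and Varbaro \cite{CV} proved that a square-free Gr\"obner degeneration preserves the Hilbert functions of local cohomology, and Varbaro later isolated the mechanism under the name ``fiber-full''. Working over $k[t]$, Yu \cite{Yu} refined this notion by means of a second module $N$ and a bound $h$. The definition makes sense over any base.

\begin{definition}
The module $M$ is \emph{$N$-fiber-full in degree $i$} if the natural map $\Ext^i_A(M_1,N)\to\Ext^i_A(M_m,N)$ is injective for every $m\ge1$. It is \emph{$N$-fiber-full up to $h$} if this holds in all degrees $i\le h$.
\end{definition}

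The main theorem of \cite{Yu} concerns finitely generated graded modules $M$, $N$, flat over $k[t]$. It says that $M$ is $N$-fiber-full up to $h$ exactly when $\Ext^i_A(M,N)$ is flat for $i\le h-1$. Cid-Ruiz \cite[Theorem A]{CR} obtained a criterion over any local base, when $A=N$ is a graded polynomial ring and all degrees are taken together; see also \cite{CRR}. Koll\'ar and Kov\'acs \cite{KK1} proved flatness for the cohomology of the relative dualizing complex when the fiber has liftable local cohomology, and gave a version in a range of degrees over Artinian bases \cite[Theorem 3.16]{KK2}.

Two questions arise. What is the criterion when $B$, $N$ and $h$ are all arbitrary? And what are the Ext modules when the criterion fails? Here is the answer to the first.

\begin{maintheorem*}[cf.\ Theorems \ref{general} and \ref{main}]
Let $h$ be an integer.
\begin{enumerate}
\item[I)] $M$ is $N$-fiber-full up to $h$ if and only if $\varinjlim_m\Ext^i_A(M_m,N)$ is an injective $B$-module for all $i\le h-1$.
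\item[II)] Let $A$ be Noetherian and flat over $B$, with $\bb A$ in its Jacobson radical, and let $M$, $N$ be finitely generated and flat over $B$. Then $M$ is $(N\otimes_BE)$-fiber-full up to $h$ if and only if $\Ext^i_A(M,N)$ is flat and commutes with base change for all $i\le h-1$. For this it suffices that $\Ext^i_A(M,N)$ be flat for all $i\le h+\delta-1$, and this bound is optimal for every $B$ that is not a field.
\end{enumerate}
\end{maintheorem*}

Part I) assumes nothing about $A$ and $N$, and over $k[t]$ it gives Yu's theorem. Part II) extends the statements on Ext in \cite[Theorem A]{CR} to every $A$, $N$ and $h$. Both are proved in Section 2.

The second question is harder, and Section 3 is devoted to it. In characteristic $p$, every flat deformation of an $F$-pure algebra is fiber-full \cite[Corollary 1.5]{KK1}. In mixed characteristic this is false already for Stanley--Reisner rings. We show that the failure is the same for all deformations: the Ext modules need not be flat, but they are determined by the special fiber.

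\begin{theorem*}[cf.\ Theorem \ref{constant}]
Let $k$ be an $F$-finite field of characteristic $p>0$, and let $J\se S=k[X_1,\dots,X_n]$ be a homogeneous ideal with $S/J$ $F$-pure. There are natural numbers $a_{i,j}$ and $b_{i,j,e}$ with the following property. For every Noetherian local ring $B$ with residue field $k$, and every $B$-flat graded quotient $R$ of $P=B[X_1,\dots,X_n]$ with special fiber $S/J$,
$$[\Ext^i_P(R,P)]_j\cong B^{a_{i,j}}\oplus\bigoplus_{e\ge1}(B/p^eB)^{b_{i,j,e}}\oplus\bigoplus_{e\ge1}(0:_Bp^e)^{b_{i+1,j,e}}.$$
Moreover, $R$ is $(P\otimes_BE)$-fiber-full in degree $i$ if and only if $p^eB=0$ whenever $b_{i,j,e}\ne0$ for some $j$.
\end{theorem*}

Theorem \ref{constant} also covers non-graded rings, $F$-anti-nilpotent fibers, and fibers that become $F$-pure after discarding the primary components of height greater than $h$. Among its consequences is the following.

\begin{theorem*}[cf.\ Corollary \ref{integers}]
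Let $I\se P=\Z[X_1,\dots,X_n]$ be a homogeneous ideal whose initial ideal is generated by square-free monomials, and let $\mm=(X_1,\dots,X_n)$. Then $[H^i_\mm(P/I)]_j$ and $[H^i_\mm(P/\init(I))]_j$ are isomorphic abelian groups for all $i$ and $j$.
\end{theorem*}

Applying \cite{CV} over all prime fields gives the ranks of these groups and the number of their cyclic $p$-primary summands, but not the orders of the summands. Cid-Ruiz and Smirnov \cite{CRS} studied square-free degenerations over a base ring, and proved generic freeness for them.

Several ingredients are borrowed. Lemma \ref{onedegree} is a variant of the property of exchange \cite[Theorem 1.9]{AK}. The use of a lift of Frobenius to study Bockstein maps on $H^i_J(S)$ comes from Singh and Walther \cite{SW}. Lemma \ref{core} is in the spirit of the minimal Cartier modules of \cite{BB}, and its injectivity statement is known, cf.\ \cite{MSS}. The new step is Lemma \ref{strict}: for an $F$-anti-nilpotent ring, all the higher Bockstein maps restrict strictly to the Ext modules.

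\section{Properties of $N$-fiber-full modules over a local ring}

In this section we prove the Main Theorem. We start with an arbitrary module $N$, and we write $H^i_\bb(M,N)=\varinjlim_m\Ext^i_A(M_m,N)$.

\begin{theorem}\label{general}
$M$ is $N$-fiber-full up to $h$ if and only if $H^i_\bb(M,N)$ is an injective $B$-module for all $i\le h-1$.
\end{theorem}

\begin{proof}
Let $I^\bullet$ be an injective resolution of $N$ over $A$. The terms of $\Hom_A(M,I^\bullet)$ are injective over $B$, because $M$ is flat. Hence so are the terms of $X=\Gamma_\bb(\Hom_A(M,I^\bullet))$. We have
$$\Ext^i_A(M_m,N)=H^i(0:_X\bb^m),\qquad H^i_\bb(M,N)=H^i(X).$$
So $M$ is $N$-fiber-full in degree $i$ if and only if $H^i(0:_X\bb)\to H^i(X)$ is injective.

A bounded below complex of injectives is the direct sum of a contractible complex and a minimal one. We may therefore assume that $\Ker d^i$ is essential in $X^i$ for all $i$. Then the differential vanishes on socles, and $H^i(0:_X\bb)$ is the socle of $X^i$. Every nonzero submodule of $X^i$ meets the socle. Thus $M$ is $N$-fiber-full in degree $i$ if and only if $d^{i-1}=0$.

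If $d^i=0$ for all $i\le h-1$, then $H^i(X)=X^i$ is injective for these $i$. Conversely, suppose that $d^{i-1}=0$ and that $H^i(X)$ is injective. Then $\Ker d^i$ is an essential injective submodule of $X^i$, so $d^i=0$. Induction on $i$ finishes the proof.
\end{proof}

\begin{remark}
Let $B$ be a discrete valuation ring with uniformizer $t$, let $A$ be Noetherian and let $M$, $N$ be finitely generated. There are exact sequences
$$0\la H^1_{(t)}(\Ext^{i-1}_A(M,N))\la H^i_\bb(M,N)\la H^0_{(t)}(\Ext^i_A(M,N))\la0.$$
The left term is divisible, hence injective. The right term is killed by a power of $t$, so it is injective only if it is zero. Therefore $M$ is $N$-fiber-full up to $h$ if and only if $\Ext^i_A(M,N)$ is flat for $i\le h-1$. A graded $k[t]$-module is flat if and only if it has no $t$-torsion, so the case $B=k[t]_{(t)}$ gives the main theorem of \cite{Yu}, with no flatness assumption on $A$ or $N$.
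\end{remark}

\begin{notations}
For the rest of this section $A$ is Noetherian and flat over $B$, and $M$, $N$ are finitely generated and flat over $B$. Unmarked tensor products are over $B$. We use the following objects.
\begin{itemize}
\item $F_\bullet$ is a resolution of $M$ by finite free $A$-modules.
\item $C=\Hom_A(F_\bullet,N)$, a complex of flat $B$-modules.
\item $H^i=H^i(C)=\Ext^i_A(M,N)$ and $Q^i=\Coker(C^{i-1}\to C^i)$.
\item $\omega_m=0:_E\bb^m$, a faithful $B_m$-module with socle $\omega_1=k$.
\end{itemize}
For a $B$-module $L$ we have $H^i(C\otimes L)=\Ext^i_A(M,N\otimes L)$. If $L$ is a $B$-algebra, this is also $\Ext^i_{A\otimes L}(M\otimes L,N\otimes L)$. We say that $H^i$ \emph{commutes with base change} if $H^i\otimes L\to H^i(C\otimes L)$ is bijective for every $B$-module $L$.
\end{notations}

\begin{remark}\label{twist}
Let $I^\bullet$ be an injective resolution of $N\otimes E$ over $A$. The maps
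$$\Hom_A(M,I^\bullet)\la\Hom_A(F_\bullet,I^\bullet)\longleftarrow C\otimes E$$
are quasi-isomorphisms of bounded below complexes of injective $B$-modules, hence homotopy equivalences. Taking the elements killed by $\bb^m$, we get
$$\Ext^i_A(M_m,N\otimes E)\cong H^i(C\otimes\omega_m),$$
compatibly with $m$. So $M$ is $(N\otimes E)$-fiber-full in degree $i$ if and only if $H^i(C\otimes k)\to H^i(C\otimes\omega_m)$ is injective for all $m$.

The twist by $E$ corresponds to the canonical modules used in \cite{CR}. If $B$ is Gorenstein of dimension $d$, it is only a shift: from $\RHom_B(B_m,B)\simeq\omega_m[-d]$ we get $\Ext^{i+d}_A(M_m,N)\cong H^i(C\otimes\omega_m)$.
\end{remark}

Until the end of the section we also assume that $\bb A$ lies in the Jacobson radical of $A$. This can be arranged by inverting $1+\bb A$, which does not change the modules $H^i(C\otimes\omega_m)$. The local criterion \cite[Theorem 22.3]{Mat} then applies: a finitely generated $A$-module $Q$ is flat over $B$ if and only if $\Tor_1^B(Q,k)=0$, if and only if $Q\otimes B_m$ is flat over $B_m$ for all $m$.

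\begin{lemma}\label{onedegree}
For each integer $i$ the following are equivalent:
\begin{enumerate}
\item[1)] $M$ is $(N\otimes E)$-fiber-full in degree $i$;
\item[2)] $Q^i$ is flat over $B$;
\item[3)] $H^{i-1}$ commutes with base change;
\item[4)] $H^{i-1}\to H^{i-1}(C\otimes k)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^i(C\otimes L)=\Ker(Q^i\otimes L\to C^{i+1}\otimes L)$, and $C^{i+1}\otimes k\to C^{i+1}\otimes\omega_m$ is injective. By Remark \ref{twist}, condition 1) therefore means that $Q^i\otimes k\to Q^i\otimes\omega_m$ is injective for all $m$. This is implied by 2).

Assume 1). Choose a surjection $G\to Q^i\otimes B_m$ from a free $B_m$-module which is bijective modulo $\bb$. The map $G\otimes\omega_m\to Q^i\otimes\omega_m$ is injective on the socle $G\otimes k$, so it is injective. Hence the coordinates of any element of $\Ker(G\to Q^i\otimes B_m)$ kill $\omega_m$, and so they are zero. Thus $Q^i\otimes B_m$ is free for all $m$, which gives 2).

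If $Q^i$ is flat, then so is the image of $d^{i-1}$. Hence $\Ker d^{i-1}$ commutes with tensor products, and 3) follows. Clearly 3) implies 4). Finally, computing Tor from the exact sequence $0\to\Ker d^{i-1}\to C^{i-1}\to C^i\to Q^i\to0$ shows that the cokernel of the map in 4) is $\Tor_1^B(Q^i,k)$. So 4) implies 2).
\end{proof}

The next lemma is a case of the Auslander--Buchsbaum formula for modules of finite flat dimension \cite{FI}.

\begin{lemma}\label{AB}
Let $Q$ be a finitely generated $A$-module of finite flat dimension over $B$. Then $Q$ is flat if and only if $\Ext^j_B(k,Q)=0$ for all $j<\delta$.
\end{lemma}

\begin{proof}
Using a finite flat resolution of $Q$, we get $\RHom_B(k,Q)\simeq\RHom_B(k,B)\otimes^{\mathbf L}Q$. The complex $\RHom_B(k,B)$ is represented by a complex of $k$-vector spaces, so
$$\Ext^j_B(k,Q)\cong\bigoplus_{a-b=j}\Ext^a_B(k,B)\otimes_k\Tor_b^B(k,Q).$$
The least $a$ with $\Ext^a_B(k,B)\neq0$ is $\delta$. Hence the left side vanishes for all $j<\delta$ if and only if $\Tor^B_b(k,Q)=0$ for all $b>0$.
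\end{proof}

\begin{theorem}\label{main}
Let $h$ be an integer. The following are equivalent:
\begin{enumerate}
\item[1)] $M$ is $(N\otimes E)$-fiber-full up to $h$;
\item[2)] $\Ext^i_A(M,N)$ is flat over $B$ and commutes with base change for all $i\le h-1$;
\item[3)] $\Ext^i_{A_m}(M_m,N_m)$ is flat over $B_m$ for all $m\ge 1$ and all $i\le h-1$;
\item[4)] $\Ext^i_A(M,N)$ is flat over $B$ for all $i\le h-1$, and
$$\Ext^j_B\big(k,\tau_{\ge h}\RHom_A(M,N)\big)=0\quad\text{for all }j<h+\delta.$$
\end{enumerate}
These conditions hold if $\Ext^i_A(M,N)$ is flat for all $i\le h+\delta-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{onedegree}, condition 1) means that $Q^i$ is flat for all $i\le h$. We use the exact sequences
\begin{equation}\label{four}
0\la H^i\la Q^i\la C^{i+1}\la Q^{i+1}\la0.
\end{equation}

$1\Leftrightarrow2)$. If $Q^i$ and $Q^{i+1}$ are flat, then $H^i$ is flat by \eqref{four}. The rest is Lemma \ref{onedegree}.

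$1\Leftrightarrow4)$. Both conditions imply that $H^i$ is flat for $i\le h-1$, so we assume this. Ascending induction in \eqref{four} shows that $Q^h$ has finite flat dimension. Descending induction shows that if $Q^h$ is flat, then so is $Q^i$ for every $i\le h$. By Lemma \ref{AB}, condition 1) is thus equivalent to $\Ext^j_B(k,Q^h)=0$ for $j<\delta$.

Now $\tau_{\ge h}C$ is the complex $Q^h\to C^{h+1}\to C^{h+2}\to\cdots$. Its subcomplex $C^{>h}$ consists of flat modules in degrees at least $h+1$, so $\Ext^j_B(k,C^{>h})=0$ for $j\le h+\delta$. Therefore $\Ext^j_B(k,\tau_{\ge h}C)\cong\Ext^{j-h}_B(k,Q^h)$ for $j<h+\delta$, as required.

$1\Leftrightarrow3)$. Apply $1\Leftrightarrow4)$ over $B_m$. This ring has depth zero, so the vanishing in 4) is automatic. Hence 3) says that $Q^i\otimes B_m$ is flat over $B_m$ for all $m$ and all $i\le h$. By the local criterion this is 1).

Finally, let $H^i$ be flat for $i\le h+\delta-1$. Then $\Ext^a_B(k,H^i)=0$ whenever $i\ge h$ and $a+i<h+\delta$. The hypercohomology spectral sequence of $\tau_{\ge h}C$ gives 4).
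\end{proof}

\begin{example}
Suppose that $B$ is not a field and that $h\ge1$. We show that $h+\delta-1$ cannot be lowered. Let $y=y_1,\dots,y_r$ be a maximal regular sequence in $\bb$ if $\delta>0$, and a single nonzero element of $\bb$ if $\delta=0$. Let $A$ be the localization of $B[x_1,\dots,x_r,z_1,\dots,z_{h-1}]$ at $(\bb,x,z)$, and set
$$M=A/(x_1-y_1,\dots,x_r-y_r,z_1,\dots,z_{h-1}),\qquad N=A/(x_1,\dots,x_r).$$
Then $C$ is quasi-isomorphic to the Koszul cochain complex of $y$ over $B$, placed so that it starts in degree $h-1$. Hence $H^i=0$ for $i\le h+\delta-2$. But $H^{h-1}=0:_B(y)\se\bb$ maps to zero in $H^{h-1}(C\otimes k)=k$. So $M$ is not $(N\otimes E)$-fiber-full in degree $h$.
\end{example}

\section{Applications}

We now study fiber-fullness, and its failure, for deformations of $F$-pure algebras.

\begin{notations}
Let $k$ have characteristic $p>0$ and satisfy $[k:k^p]<\infty$. Fix a proper ideal $J$ of $S=k[X_1,\dots,X_n]$ and an integer $h$. As in \cite{Yu}, $J^{\le h}$ is the intersection of the primary components of $J$ of height at most $h$.

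A \emph{deformation} of $S/J$ over $B$ is a $B$-flat quotient $R=P/I$ of $P=B[X_1,\dots,X_n]$ such that the image of $I$ in $S$ is $J$. By the \emph{graded case} we mean that $J$ and $I$ are homogeneous. We write $[-]_j$ for graded components, and $\mm=(X_1,\dots,X_n)$.

Set $\cE^i_a=\Ext^i_S(S/J^{[p^a]},S)$ and $\cE^i=\cE^i_0$. Let $\tau\colon\cE^i_a\to\cE^i_{a+1}$ be the natural maps. Their direct limit is $\cH^i=H^i_J(S)$, and $\iota\colon\cE^i\to\cH^i$ denotes the canonical map.

Fix a generator $\kappa$ of $\Hom_S(F_*S,S)$ as an $F_*S$-module. Since Frobenius is flat on $S$, we have $\Ext^i_S(S/J^{[p^a]},F_*S)=F_*\cE^i_{a+1}$. Thus $\kappa$ induces additive maps $\kappa\colon\cE^i_{a+1}\to\cE^i_a$ that commute with $\tau$ and satisfy $\kappa(s^p\eta)=s\kappa(\eta)$. In the limit we obtain $\kappa\colon\cH^i\to\cH^i$. We put $\kappa_0=\kappa\tau\colon\cE^i\to\cE^i$, so that $\iota\kappa_0=\kappa\iota$.
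\end{notations}

\begin{definition}
We call $S/J$ \emph{$F$-anti-nilpotent up to $h$} if, for all $i\le h$, every submodule $U\se\cE^i$ with $\kappa_0(U)\se U$ satisfies $\kappa_0(U)=U$.
\end{definition}

\begin{remark}\label{Fpure}
A local ring is \emph{$F$-anti-nilpotent} \cite{EH} if Frobenius acts injectively on the quotient of each of its local cohomology modules by each Frobenius-stable submodule. Ma \cite{Ma} proved that $F$-pure local rings are $F$-anti-nilpotent.

The map $\kappa_0$ arises by applying $\Ext^i_S(-,S)$ to $S/J\to F_*(S/J)$. So at each maximal ideal $\mathfrak n\supseteq J$ it is Matlis dual to Frobenius on $H^{n-i}_{\mathfrak n}(S/J)$, cf.\ \cite[Section 5]{BB}. The duality takes $\kappa_0$-stable submodules to quotients by Frobenius-stable submodules, and surjectivity to injectivity. Hence, if the local rings of $S/J$ are $F$-anti-nilpotent, then $S/J$ is $F$-anti-nilpotent up to every $h$.

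Furthermore $J^{\le h}/J$ has codimension greater than $h$. So replacing $J$ by $J^{\le h}$ does not change the pair $(\cE^i,\kappa_0)$ for $i\le h$. It follows that $S/J$ is $F$-anti-nilpotent up to $h$ whenever $S/J^{\le h}$ is $F$-pure, for instance when $J^{\le h}$ is a square-free monomial ideal.
\end{remark}

From here through Corollary \ref{generic}, \emph{we assume that $S/J$ is $F$-anti-nilpotent up to $h$}.

\begin{lemma}\label{core}
Let $i\le h$. Then $\iota$ is injective, so we regard $\cE^i$ as a submodule of $\cH^i$. If $U'\se U$ are $\kappa$-stable submodules of $\cH^i$, then the image of $\cE^i\cap U$ in $U/U'$ is the largest finitely generated submodule $G\se U/U'$ with $\kappa(G)=G$.
\end{lemma}

\begin{proof}
The kernel of $\iota$ is $\kappa_0$-stable, and it equals $\Ker\tau^a$ for large $a$. So it is killed by $\kappa_0^a=\kappa^a\tau^a$. Since $\kappa_0$ is surjective on it, it is zero.

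The module $\cE^i\cap U$ is finitely generated and $\kappa$-stable, so $\kappa$ is surjective on it and on its image in $U/U'$. Now let $G\se U/U'$ be finitely generated with $\kappa(G)=G$. Lift $G$ to a finitely generated submodule $G'\se U$. Then $G'$ lies in the image of some $\cE^i_a$, whence $\kappa^a(G')\se\cE^i\cap U$. Therefore $G=\kappa^a(G)$ lies in the image of $\cE^i\cap U$.
\end{proof}

\begin{notations}
Let $\Lambda$ be a complete discrete valuation ring with uniformizer $p$ and residue field $k$. Any homomorphism from $k$ to the residue field of a complete local ring lifts to a homomorphism from $\Lambda$ to that ring \cite[Theorems 29.1 and 29.2]{Mat}. In particular Frobenius lifts to an endomorphism $\varphi$ of $\Lambda$. We extend it to $\tS=\Lambda[X_1,\dots,X_n]$ by $\varphi(X_l)=X_l^p$.

Choose $f=f_1,\dots,f_r\in\tS$ lifting generators of $J$, homogeneous in the graded case. Let $Y$ be the \v Cech complex of $\tS$ on $f$. Its terms have no $p$-torsion, and $H^i(Y/pY)=\cH^i$. Write $[c]\in\cH^i$ for the class of an element $c\in Y^i$ with $dc\in pY$. For $e\ge0$ put
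$$Z^i_e=\{[c]: dc\in p^{e+1}Y\},\qquad D^i_e=\{[c']:p^ec'\in dY^{i-1}\}.$$
These are $S$-submodules, and
$$0=D^i_0\se D^i_1\se\cdots\se Z^i_1\se Z^i_0=\cH^i.$$
For $e\ge1$ we have the usual Bockstein isomorphisms
$$\beta_e\colon Z^i_{e-1}/Z^i_e\xrightarrow{\ \cong\ }D^{i+1}_e/D^{i+1}_{e-1},\qquad[c]\longmapsto[dc/p^e].$$
None of these objects involves a deformation of $S/J$.
\end{notations}

\begin{lemma}\label{strict}
For $i\le h-1$ and $e\ge1$, the map $\beta_e$ carries the image of $\cE^i\cap Z^i_{e-1}$ onto the image of $\cE^{i+1}\cap D^{i+1}_e$.
\end{lemma}

\begin{proof}
The $\tS$-module $\varphi_*\tS$ is finite free, because $k$ is $F$-finite. So $\kappa$ lifts to a linear map $\tilde\kappa\colon\varphi_*\tS\to\tS$. For $g\in\tS$ we have $\varphi(g)\equiv g^p$ modulo $p$. Hence, modulo $p^e$, inverting $g$ is the same as inverting $\varphi(g)$. This gives
$$\varphi_*(Y/p^eY)=Y\otimes_{\tS}\varphi_*(\tS/p^e\tS).$$
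So $\tilde\kappa$ induces an additive endomorphism of each complex $Y/p^eY$. For $e=1$ it induces $\kappa$ on $\cH^i$. These endomorphisms are compatible with the exact sequences
$$0\la Y/pY\xrightarrow{\ p^e\ }Y/p^{e+1}Y\la Y/p^eY\la0.$$

Now $Z^i_e$ is the image of $H^i(Y/p^{e+1}Y)$ in $\cH^i$. The module $D^{i+1}_e$ is the image of the connecting map $H^i(Y/p^eY)\to\cH^{i+1}$, and $\beta_e$ is induced by this connecting map. Therefore all $Z^i_e$ and $D^i_e$ are $\kappa$-stable, and $\beta_e$ commutes with $\kappa$. By Lemma \ref{core}, each of the two images in the statement is the largest finitely generated submodule that $\kappa$ maps onto itself. An $S$-linear isomorphism commuting with $\kappa$ preserves this description.
\end{proof}

\begin{notations}
Since the $\cE^i$ are Noetherian, there is $e_0$ such that $\cE^i\cap D^i_e$ is constant for $e\ge e_0$ and all $i\le h$. By Lemma \ref{strict}, $\cE^i\cap Z^i_e$ is then constant for $e\ge e_0$ and all $i\le h-1$. Define
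\begin{align*}
T^i_e&=(\cE^i\cap D^i_e)/(\cE^i\cap D^i_{e-1})&&(i\le h,\ e\ge1),\\
T^i_\infty&=(\cE^i\cap Z^i_{e_0})/(\cE^i\cap D^i_{e_0})&&(i\le h-1),\\
T^h_\infty&=\cE^h/(\cE^h\cap D^h_{e_0}).
\end{align*}
Let $K$ be the direct sum, over all $i\le h$, of the following complexes of abelian groups:
\begin{itemize}
\item one copy of $\Z$ in degree $i$, for each element of a $k$-basis of $T^i_\infty$;
\item one copy of $\Z\xrightarrow{p^e}\Z$ in degrees $i-1$ and $i$, for each $e\ge1$ and each element of a $k$-basis of $T^i_e$.
\end{itemize}
In the graded case we take homogeneous bases, so that $K$ is graded and each $[K]_j$ has finite rank. We then set $a_{i,j}=\dim_k[T^i_\infty]_j$ and $b_{i,j,e}=\dim_k[T^i_e]_j$.
\end{notations}

\begin{lemma}\label{retraction}
Let $\nu>e_0$. There is a $\Lambda$-linear chain map $\rho\colon Y/p^\nu Y\to K\otimes_\Z\Lambda/p^\nu\Lambda$, homogeneous in the graded case, which induces bijections $\cE^i\to K^i\otimes_\Z k$ for all $i\le h$.

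For $i\le h-1$, this bijection takes $\cE^i\cap Z^i_{e_0}$ onto the span of the basis vectors that are cycles of $K$. It takes $\cE^i\cap D^i_{e_0}$ onto the span of those cycles that belong to two-term summands.
\end{lemma}

\begin{proof}
For every $i$ we choose the following elements, homogeneous in the graded case.
\begin{enumerate}
\item[a)] For $1\le e\le\nu-1$, pairs $(c,c')\in Y^i\times Y^{i+1}$ with $dc=p^ec'$, such that the $[c]$ give a basis of $Z^i_{e-1}/Z^i_e$. Then $dc'=0$, and the $[c']$ give a basis of $D^{i+1}_e/D^{i+1}_{e-1}$.
\item[b)] Elements $c\in Y^i$ with $dc\in p^\nu Y$, such that the $[c]$ give a basis of $Z^i_{\nu-1}/D^i_{\nu-1}$.
\end{enumerate}
For $i\le h$ we choose each of these bases so that it contains a basis of the subspace coming from $\cE^i$, represented by classes $[c]\in\cE^i$. We call these elements $c$ \emph{marked}.

Let $(c,c')$ be a pair as in a), with $c$ marked of degree $i\le h-1$. By Lemma \ref{strict} there are $c_1$, $c_1'$ with $dc_1=p^{e-1}c_1'$ and $[c'-c_1']\in\cE^{i+1}$. Replace $(c,c')$ by $(c-pc_1,\,c'-c_1')$, which does not change $[c]$. Now $[c']\in\cE^{i+1}$, and we mark $c'$ too. By the surjectivity in Lemma \ref{strict}, the marked $c'$ give a basis of $T^{i+1}_e$.

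Consider the finite filtration $D^i_0\se\dots\se D^i_{\nu-1}\se Z^i_{\nu-1}\se\dots\se Z^i_0$. It shows that the classes of the chosen elements of degree $i$ form a basis of $\cH^i$, and that for $i\le h$ the marked ones form a basis of $\cE^i$.

Let $G$ be the complex of free $\Lambda/p^\nu\Lambda$-modules with one basis vector for each chosen element. Its differential is $dc=p^ec'$ on the pairs in a), and zero on the other basis vectors. The evident chain map $G\to Y/p^\nu Y$ is a quasi-isomorphism modulo $p$. Both complexes are bounded and consist of flat, hence free, modules over the Artinian ring $\Lambda/p^\nu\Lambda$. So this map is a quasi-isomorphism, and therefore a homotopy equivalence.

The unmarked basis vectors span a subcomplex $G'$ of $G$. Since $\nu>e_0$, counting the marked vectors gives $G/G'\cong K\otimes_\Z\Lambda/p^\nu\Lambda$. Let $\rho$ be a homotopy inverse of $G\to Y/p^\nu Y$ followed by the projection onto $G/G'$. It sends the class of each marked element to the corresponding basis vector, and all the assertions follow.
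\end{proof}

\begin{theorem}\label{constant}
Let $S/J$ be $F$-anti-nilpotent up to $h$, and let $R$ be a deformation of $S/J$ over any Noetherian local ring $B$ with residue field $k$.
\begin{enumerate}
\item[1)] For every $B$-module $L$ killed by a power of $\bb$ and every $i\le h-1$, there is an isomorphism of $B$-modules $\Ext^i_P(R,P\otimes_BL)\cong H^i(K\otimes_\Z L)$.
\item[2)] For $i\le h$, the module $R$ is $(P\otimes_BE)$-fiber-full in degree $i$ if and only if $p^eB=0$ for every integer $e\ge1$ with $T^i_e\ne0$.
\item[3)] In the graded case, for all $i\le h-1$ and $j\in\Z$,
\begin{align*}
[\Ext^i_P(R,P)]_j&\cong B^{a_{i,j}}\oplus\bigoplus_{e\ge1}(B/p^eB)^{b_{i,j,e}}\oplus\bigoplus_{e\ge1}(0:_Bp^e)^{b_{i+1,j,e}},\\
[H^{n-i}_\mm(R)]_{-n-j}&\cong B^{a_{i,j}}\oplus\bigoplus_{e\ge1}(0:_Bp^e)^{b_{i,j,e}}\oplus\bigoplus_{e\ge1}(B/p^eB)^{b_{i+1,j,e}}.
\end{align*}
\end{enumerate}
\end{theorem}

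\begin{proof}
Let $F_\bullet$ be a resolution of $R$ by finite free $P$-modules with $F_0=P$, and put $C=\Hom_P(F_\bullet,P)$. In the graded case we take $F_\bullet$ and all maps below homogeneous. We first compare $C$ with $K$.

Fix $m\ge1$. Choose a homomorphism $\Lambda\to B_m$ inducing the identity on $k$, and choose $\nu>e_0$ with $p^\nu B_m=0$. The image of each $f_l$ in $P_m=P/\bb^mP$ lies in $IP_m+\bb P_m$, so $f_l^m\in IP_m$. By flatness $F_\bullet\otimes B_m$ resolves $P_m/IP_m$. Hence the identity of $P_m$ extends to a chain map from the Koszul complex on $f_1^m,\dots,f_r^m$ to $F_\bullet\otimes B_m$. Dualize it, and compose with the natural map from the Koszul cochain complex to the \v Cech complex. We get a chain map
$$C\otimes B_m\la Y\otimes_\Lambda B_m.$$

Modulo $\bb$ this is a morphism $\RHom_S(S/J,S)\to\mathrm R\Gamma_J(S)$, compatible with the natural maps of both complexes to $S$. There is only one such morphism in the derived category, because the source has $J$-torsion cohomology. So it induces $\iota$ on cohomology. Composing with the map $\rho$ of Lemma \ref{retraction}, we obtain a $B$-linear chain map
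$$\theta_m\colon C\otimes B_m\la K\otimes_\Z B_m$$
such that $H^i(\theta_m\otimes k)$ is bijective for all $i\le h$.

The cone $W$ of $\theta_m$ is a complex of flat $B_m$-modules with $H^i(W\otimes k)=0$ for $i\le h-1$. Filtering a $B_m$-module $L$ by the submodules $\bb^aL$, we get $H^i(W\otimes L)=0$ for $i\le h-1$. Thus
\begin{equation}\label{comparison}
H^i(\theta_m\otimes L)\text{ is bijective for }i\le h-1\text{ and injective for }i=h.
\end{equation}
This proves 1).

Let $i\le h$. By \eqref{comparison} and the bijectivity of $H^i(\theta_m\otimes k)$, the map $H^i(C\otimes k)\to H^i(C\otimes\omega_m)$ is injective if and only if $H^i(K\otimes_\Z k)\to H^i(K\otimes_\Z\omega_m)$ is injective. The only summands of $K$ that can contribute a kernel are the complexes $\Z\xrightarrow{p^e}\Z$ in degrees $i-1$ and $i$. For these the map is $k\to\omega_m/p^e\omega_m$. It is injective if and only if $p^e\omega_m=0$, that is, $p^eB_m=0$. Now 2) follows from Remark \ref{twist} and Krull's intersection theorem.

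For 3) we lift $\theta_m$ to $B$ by the Artin--Rees lemma, as in \cite{Gu}. Fix $j$ and put $C'=[C]_j$ and $K'=[K]_j\otimes_\Z B$. These are complexes of finite free $B$-modules, and $K'$ is bounded. Let
$$\partial\colon\Gamma=\bigoplus_i\Hom_B(C'^i,K'^i)\la\Gamma'=\bigoplus_i\Hom_B(C'^i,K'^{i+1})$$
be the map $\alpha\mapsto d\alpha-\alpha d$. Choose $m$ with $\partial\Gamma\cap\bb^m\Gamma'\se\bb\,\partial\Gamma$, and lift $[\theta_m]_j$ to an element $\alpha\in\Gamma$. Then $\partial\alpha\in\bb^m\Gamma'$, so $\partial\alpha=\partial\alpha'$ for some $\alpha'\in\bb\Gamma$. Hence $\theta=\alpha-\alpha'$ is a chain map $C'\to K'$ that agrees with $[\theta_m]_j$ modulo $\bb$.

The cone of $\theta$ is a bounded below complex of finite free modules, and modulo $\bb$ it is exact in degrees at most $h-1$. Splitting off contractible summands from the bottom, we see that it is homotopy equivalent to a complex concentrated in degrees at least $h$. Consequently, for $i\le h-1$,
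$$H^i(C')\cong H^i(K'),\qquad H_i(\Hom_B(C',B))\cong H_i(\Hom_B(K',B)).$$
The first isomorphism is the first formula in 3). Next, $H^{n-i}_\mm(R)=H_i(H^n_\mm(F_\bullet))$, because $H^a_\mm(P)=0$ for $a\ne n$. Also $[H^n_\mm(F_\bullet)]_{-n-j}=\Hom_B(C',B)$. So the second isomorphism is the second formula.
\end{proof}

If $pB=0$, then 2) and Theorem \ref{main} show that $\Ext^i_P(R,P)$ is flat and commutes with base change along the special fiber for $i\le h-1$. This is the conclusion of \cite{KK1}. At the other extreme, the theorem compares all liftings to characteristic zero, graded or not.

\begin{corollary}\label{generic}
Let $R$ be a deformation of $S/J$ over a discrete valuation ring $B$ of characteristic zero. For $i\le h-1$ there is an isomorphism of $S$-modules
$$\big(\Ext^i_P(R,P)/(B\text{-torsion})\big)\otimes_Bk\cong T^i_\infty.$$
In particular, let $S/J$ be $F$-pure, let $\qq\supseteq J$ be a prime of $S$, viewed also as a prime of $P$, and fix $c\in\N$. Then whether $R_\qq[1/p]$ is Cohen--Macaulay of pure codimension $c$ in $P_\qq[1/p]$ does not depend on $B$ or on $R$.
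\end{corollary}

\begin{proof}
Let $\pi$ be a uniformizer and $H=H^i(C)$, so that $H/\pi H\se H^i(C\otimes k)=\cE^i$. Take $m$ so large that $p^{e_0}B_m\ne0$ and that $\pi^{m-1}$ kills the torsion of $H^i(C)$ and of $H^{i+1}(C)$. Then $H/\pi H$ is the image of $H^i(C\otimes B_m)\to\cE^i$. The image in $\cE^i$ of the torsion of $H$ is the kernel of the map $\cE^i\to H^i(C\otimes B_m)$ given by $\pi^{m-1}$.

By \eqref{comparison} this image and this kernel can be computed on $K$. By Lemma \ref{retraction} they are $\cE^i\cap Z^i_{e_0}$ and $\cE^i\cap D^i_{e_0}$. This proves the isomorphism.

By Nakayama's lemma, $H_\qq[1/p]=0$ if and only if $(T^i_\infty)_\qq=0$. The property in the last assertion is equivalent to the vanishing of $\Ext^i_P(R,P)_\qq[1/p]$ for all $i\ne c$, and in the $F$-pure case $h$ can be taken arbitrarily large.
\end{proof}

For Stanley--Reisner rings the invariants are topological.

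\begin{corollary}\label{SR}
Let $\Delta$ be a simplicial complex on $n$ vertices, and let $R$ be a graded deformation of $k[\Delta]$ over $B$. Then for all $i$ and $j$
$$[H^i_\mm(R)]_j\cong\bigoplus_{u\in\N^n,\ |u|=-j}\widetilde H^{\,i-|\supp u|-1}(\lk_\Delta(\supp u);B).$$
Moreover, $R$ is $(P\otimes_BE)$-fiber-full in all degrees if and only if $p^eB=0$ for every $e\geq 1$ such that $\Z/p^e\Z$ is a direct summand of an integral cohomology group of the link of a face of $\Delta$.
\end{corollary}

\begin{proof}
The ring $B[\Delta]$ is also a graded deformation of $k[\Delta]$. By Theorem \ref{constant} we get $[H^i_\mm(R)]_j\cong[H^i_\mm(B[\Delta])]_j$. The displayed sum is Hochster's formula for the latter module, which holds with arbitrary coefficients \cite[Section 5]{SW}. Applying Theorem \ref{constant} to $\Lambda[\Delta]$, we see that $T^i_e\ne0$ for some $i$ exactly when $\Z/p^e\Z$ occurs as stated. Now use part 2) of that theorem.
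\end{proof}

Next we treat Gr\"obner degenerations over a discrete valuation ring. Only the initial ideal of the special fiber enters, and nothing is assumed about the initial ideal of the generic fiber.

\begin{theorem}\label{groebner}
Let $V$ be a discrete valuation ring whose residue field $k$ is any field of characteristic $p>0$. Let $I\se V[X]=V[X_1,\dots,X_n]$ be a proper homogeneous ideal with $V[X]/I$ flat over $V$. Fix a monomial order. Let $J\se k[X]$ be the initial ideal of the image of $I$, and let $J_V\se V[X]$ be generated by the monomials of $J$. If $J^{\le h}$ is square-free, then there are isomorphisms of $V$-modules
$$[H^i_\mm(V[X]/I)]_j\cong[H^i_\mm(V[X]/J_V)]_j\quad\text{for all }i>n-h\text{ and }j\in\Z.$$
\end{theorem}

\begin{proof}
Let $\pi$ be a uniformizer. Two finitely generated $V$-modules are isomorphic if they become so over a discrete valuation ring $V'\supseteq V$ with uniformizer $\pi$. By \cite[Theorem 29.1]{Mat} we may therefore assume that $k$ is perfect.

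By flatness and Nakayama's lemma, the monomials outside $J$ form a $V$-basis of $V[X]/I$. So for each minimal monomial generator $\mu$ of $J$, the ideal $I$ contains a unique element
$$g_\mu=\mu-\sum_{\lambda}c_{\mu\lambda}\lambda,$$
where $\lambda$ runs over the monomials outside $J$ of the same degree as $\mu$. Modulo $\pi$ the $g_\mu$ form the reduced Gr\"obner basis of the image of $I$. Hence they generate $I$, and $c_{\mu\lambda}\in\pi V$ whenever $\lambda>\mu$.

Choose a weight $w\in\N^n$ such that $w(\mu)>w(\lambda)$ for the finitely many pairs above with $\mu>\lambda$. Choose $q\ge1$ with $q\ge w(\lambda)-w(\mu)$ for all the pairs. The ring
$$B=\big(V[s,t]/(st^q-\pi)\big)_{(s,t)}$$
is regular local of dimension two, with residue field $k$. The polynomials
$$G_\mu=\mu-\sum_\lambda c_{\mu\lambda}\,t^{w(\mu)-w(\lambda)}\lambda$$
have coefficients in $B$, and $G_\mu\equiv\mu$ modulo $(s,t)$. Indeed, for $\lambda<\mu$ the exponent of $t$ is positive, and for $\lambda>\mu$ the coefficient $c_{\mu\lambda}$ is divisible by $st^q$. So $R=B[X]/(G_\mu)_\mu$ has special fiber $k[X]/J$.

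Let $V'=B_{(s)}$. It is a discrete valuation ring in which $t$ is a unit and $\pi$ is a uniformizer. The substitution $X_l\mapsto t^{-w_l}X_l$ gives a graded isomorphism
$$(V[X]/I)\otimes_VV'\cong R\otimes_BV'.$$
Thus the rank of $[R]_j$ equals $\dim_k[k[X]/J]_j$, which is its minimal number of generators. Since $B$ is a local domain, $[R]_j$ is free.

So $R$ and $B[X]/J_VB[X]$ are both graded deformations of $k[X]/J$. By Remark \ref{Fpure} and Theorem \ref{constant}, their local cohomology modules have isomorphic graded components for $i>n-h$. Localizing at $(s)$ gives the assertion over $V'$, and hence over $V$.
\end{proof}

For $V=k[[t]]$ and an ideal extended from $k[X]$, this is the square-free case of \cite[Theorem 3.5]{Yu} in characteristic $p$. Over $\Z$, the initial ideal $\init(I)$ below is generated by the leading terms of the elements of $I$, coefficients included.

\begin{corollary}\label{integers}
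\leavevmode
\begin{enumerate}
\item[1)] Let $I\se\Z[X]$ be a proper homogeneous ideal such that $\init(I)$ is generated by square-free monomials. Then $[H^i_\mm(\Z[X]/I)]_j\cong[H^i_\mm(\Z[X]/\init(I))]_j$ for all $i$ and $j$.
\item[2)] Let $V$ be as in Theorem \ref{groebner}, and let $\mathcal X\se\mathbb P^{n-1}_V$ be a closed subscheme flat over $V$. Suppose that the special fiber of $\mathcal X$ has a reduced initial scheme $\Proj k[\Delta]$. Then $H^i(\mathcal X,\mathcal O(j))\cong H^i(\Proj V[\Delta],\mathcal O(j))$ for all $i>0$ and $j\in\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
1) The monomials outside $\init(I)$ form a $\Z$-basis of $\Z[X]/I$. So for each prime $p$, the initial ideal of the reduction of $I$ is generated by the monomials of $\init(I)$. By Theorem \ref{groebner} with $V=\Z_{(p)}$ and $h=n+1$, the two finitely generated groups have isomorphic localizations at every prime. Hence they are isomorphic.

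2) Apply Theorem \ref{groebner} to the largest homogeneous ideal defining $\mathcal X$, with $h=n-1$. Then $J^{\le n-1}$ is the saturation of $J$, and $H^i(\mathcal X,\mathcal O(j))=[H^{i+1}_\mm(V[X]/I)]_j$ for $i>0$.
\end{proof}

\begin{example}
Let $\Delta$ triangulate the real projective plane and let $p=2$. By Corollary \ref{SR}, every graded deformation $R$ of $k[\Delta]$ satisfies
$$H^0_\mm(R)=H^1_\mm(R)=0,\qquad H^2_\mm(R)\cong0:_B2,\qquad[H^3_\mm(R)]_0\cong B/2B.$$
Moreover $R$ is $(P\otimes_BE)$-fiber-full in all degrees exactly when $2B=0$. So the flatness theorem of \cite{KK1} fails for every graded deformation with $2B\ne0$, while Theorem \ref{constant} still computes the local cohomology. If $B$ is a discrete valuation ring of characteristic zero, then the generic fiber of $R$ is always Cohen--Macaulay, although $k[\Delta]$ is not. The torsion is always $B/2B$, however ramified $B$ may be.
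\end{example}

In equal characteristic it is enough that the special fiber be cohomologically full in the sense of \cite{DDM}. Our proof of Lemma \ref{strict} uses the stronger hypothesis of $F$-anti-nilpotence, and we do not know whether Theorem \ref{constant} holds for all cohomologically full fibers.

\end{document}
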